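# The Price of Half the Cake: Interference Alignment Needs Exponential Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a $K$-user phase-fading network with equal link strengths, the ergodic capacity per user is $\frac12\log(1+2P)$, however large $K$ is. We determine how fast it can be approached. With $L$ independent fading states and arbitrary codes, the gap to capacity is $\Theta(L^{-2/(K-1)^2})$. The constant in the converse does not depend on $K$, so every near-capacity code has delay exponential in $K^2$. We also close the gap left by Li and Özgür for vector-space alignment: the relative gap to $K/2$ degrees of freedom is $\Theta(L^{-1/(K^2-3K+1)})$, with absolute constants.

## 1. Problem and results

Throughout, $K\ge3$ and logarithms are natural. There are $L$ fading states, each used $T$ times, so the blocklength is $n=LT$. In state $s$, receiver $i$ observes

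$$Y_i(s)=\sum_{j=1}^K h_{ij}(s)X_j(s)+Z_i(s)\in\mathbb C^T,\qquad Z_i(s)\sim\mathcal{CN}(0,I).$$

Messages are independent and uniform. Encoders and decoders are arbitrary and may depend on the entire channel $h$. For every $h$ we require $\mathbb E\|X_j\|^2\le nP$.

In the *phase-fading network*, the $h_{ij}(s)$ are independent and uniform on the unit circle. Put

$$R_*=\tfrac12\log(1+2P),\qquad E=K(K-1),\qquad M=(K-1)^2,\qquad N=K^2-3K+1 .$$

### Previous results

Ergodic interference alignment [2] achieves $R_*$ per user. Jafar [1] proved that this is optimal, and that it is asymptotically optimal in dense networks with random link strengths.

The known alignment schemes [2–4] use $\exp(\Omega(K^2))$ fading states. Variants with shorter delay were studied in [5, 6]. Johnson, Aldridge and Piechocki, working in a finite-field model, left open the shortest delay of *any* scheme at a given rate [6, Question 5]. I know of no previous exponential lower bound for general codes.

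For $L=1$, Krishnasamy, Niesen and Gupta [10] bounded the sum rate by $O(\log K)$ for single-symbol phase alignment. For general codes the available bound was $O(K)$.

For vector-space schemes, defined below, Bresler and Tse [7] solved the case $K=3$, and Sun and Luo [9] treated one beam per user. For $K\ge4$, the Cadambe–Jafar scheme [3] has relative gap $O(NL^{-1/N})$ to $K/2$ degrees of freedom. The best converse, due to Li and Özgür [8], gives relative gap

$$\Omega\big(\min\{L^{-1/4},\,2^{(K-2)(K-3)/4}L^{-1/2}\}\big).$$

At a fixed relative gap, this does not force $L$ to tend to infinity with $K$. Li and Özgür asked whether exponential diversity is necessary.

### New results

Let $C_\Sigma(h)$ be the sum capacity per channel use when $h$ is fixed and $T\to\infty$. Let $\bar C_L=\mathbb E\,C_\Sigma(h)/K$.

For fast fading ($T=1$, $L=n$), let $R_n$ be the largest common rate at which every user has error probability at most $1/n$. Error probabilities are averaged over messages, noise and fading.

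**Theorem 1 (arbitrary codes).** *In the phase-fading network there are constants $c=c(P)>0$ and $C=C(K,P)$ such that the following hold.*

*(a) For all $K\ge3$ and $L\ge1$,*

$$c\,L^{-2/M}\le R_*-\bar C_L\le C\,L^{-2/M}.$$

*(b) Every fast-fading code with common rate $R$ and error probabilities at most $\xi\le\frac12$ satisfies*

$$(1-\xi)R\le R_*-c\,n^{-2/M}+H_2(\xi)/n,$$

*where $H_2$ is binary entropy. For fixed $K\ge4$, $R_*-R_n=\Theta(n^{-2/M})$, and this order is attained with causal channel knowledge.*

In particular, there is $\varepsilon_0(P)>0$ such that rate at least $R_*-\varepsilon_0$ with error at most $\varepsilon_0$ requires $n\ge2^{(K-1)^2}$, for every $K\ge3$. For four users the gap to capacity decays as $n^{-2/9}$, and for ten users as $n^{-2/81}$.

**Theorem 2 (large networks, arbitrary codes).** *Fix $P$ and let $K\to\infty$.*

*(a) Consider Jafar's dense network: each cross gain is multiplied by a time-invariant magnitude $g_{ij}$, where the $g_{ij}$ are i.i.d., independent of the phases, and have $1$ in their support. There are $\varepsilon_1(P)>0$ and $c'>0$, the latter depending also on the law of $g_{ij}$, with the following property. If $L\le e^{c'K^2}$, then $C_\Sigma(h)/K\le R_*-\varepsilon_1$ with probability tending to one.*

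*(b) In the phase-fading network with $L$ fixed, $\bar C_L=O\big((\log\log K)^2/\log K\big)$. Thus no code achieves linear scaling.*

For the last theorem, let $\mathbb F\in\{\mathbb R,\mathbb C\}$, and let $H_{ij}=\operatorname{diag}(h_{ij}(s))_s\otimes I_T$ act on $\mathbb F^n$. A *vector-space scheme* consists of subspaces $V_1,\dots,V_K$ such that

$$H_{ii}V_i\cap\sum_{j\ne i}H_{ij}V_j=\{0\}\quad\text{for all }i.$$

Let $D$ be the supremum of $\sum_i\dim V_i/n$ over all $T$ and all schemes.

**Theorem 3 (vector-space alignment).** *Suppose the gains have any joint density on $\mathbb F^{K^2L}$. There are absolute constants $c,C>0$ such that, almost surely,*

$$\frac K2\big(1-17L^{-1/N}\big)\le D\le\frac K2\big(1-cL^{-1/N}\big),\tag{1}$$

$$c\min\{K,\sqrt{\log L}\}\le D\le C\big(\sqrt K+\sqrt{\log L}\big).\tag{2}$$

So the diversity needed for a small relative gap $\varepsilon$ is $(\Theta(1)/\varepsilon)^N$. Any fixed positive fraction of $K/2$ needs $\exp(\Omega(K^2))$ states.

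The main contributions are the converses. The achievability proofs refine the schemes of [2, 3].

### Quoted facts

Besides textbook information theory and concentration inequalities, we use the following.

* **(F1)** Let $\nu$ be uniform on a flat torus of dimension $M\ge3$, and let $\nu_r$ be the empirical measure of $r$ independent samples. Then $\mathbb E\,W_2^2(\nu,\nu_r)\le C_Mr^{-2/M}$. This follows from the same bound for the cube [11].
* **(F2)** A $K\times K$ matrix $B$ with independent centered entries of modulus at most $1$ satisfies $\Pr(\|B\|>t)\le\exp(CK-ct^2)$, with absolute constants [12, §4.4].
* **(F3)** Every section of a unit cube by an affine subspace through its center has volume at least $1$ [13].
* **(F4)** The projection of a constructible subset of a complex affine space is constructible (Chevalley). A constructible set either lies in a proper algebraic subset or is dense in the Euclidean topology.

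## 2. Covariances of near-capacity codes

We show that a near-capacity code must satisfy two conditions. At each receiver, the desired covariance and each interfering covariance must nearly sum to $2PI$. Yet the individual covariances cannot be close to $PI$. Section 3 shows that these conditions conflict unless $L$ is large.

Identify $\mathbb C^n$ with $\mathbb R^d$, $d=2n$, and rescale so that the noise is $Z\sim\mathcal N(0,I_d)$. Call a random vector *admissible* if it is finitely supported, centered, and satisfies $\mathbb E\|X\|^2\le dP$. Centering a codebook does not change any mutual information.

Write $\mathcal H$ for differential entropy. Set

$$\lambda=\frac1{1+2P},\qquad \langle B\rangle=\frac{\operatorname{tr}B}{d},\qquad |B|^2=\langle B^{\mathsf T}B\rangle .$$

Let $\chi$ clip real numbers to $[-P,P]$. Applying $\chi$ to eigenvalues, define

$$A(X)=\chi(\operatorname{Cov}X-PI).$$

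For rates $r_i$, write $\varepsilon_i=R_*-r_i$.

The first lemma adds a remainder term to Jafar's bottleneck bound.

**Lemma 1.** *Let $X_1,X_2$ be independent and admissible. If $nr_1\le I(X_1;X_1+X_2+Z)$ and $nr_2\le I(X_2;X_2+Z)$, then*

$$\varepsilon_1+\varepsilon_2\ge\frac{\lambda^2}{4}\,|A(X_1)+A(X_2)|^2 .$$

*Proof.* Put $B=\operatorname{Cov}X_1-PI$, $B'=PI-\operatorname{Cov}X_2$, and

$$\Delta=\chi(B)-\chi(B')=A(X_1)+A(X_2).$$

For real $b,b'$ we have $(\chi(b)-\chi(b'))(b-b')\ge(\chi(b)-\chi(b'))^2$. Expanding in eigenbases of $B$ and $B'$ gives $\langle\Delta(B-B')\rangle\ge|\Delta|^2$.

Let $Y_0=X_1+X_2+Z$. The hypotheses give

$$n(r_1+r_2)\le\mathcal H(Y_0)-\mathcal H(Z).\tag{3}$$

We have $\operatorname{Cov}Y_0=\lambda^{-1}I+B-B'$, $\langle B-B'\rangle\le0$, and $\|\lambda\Delta/2\|\le\frac12$. Bound $\mathcal H(Y_0)$ by its cross-entropy with the centered Gaussian of inverse covariance $\lambda(I-\lambda\Delta/2)$. This gives

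$$r_1+r_2\le2R_*+\Big\langle-\log\big(I-\tfrac\lambda2\Delta\big)-\tfrac\lambda2\Delta\Big\rangle+\lambda\langle B-B'\rangle-\tfrac{\lambda^2}2\langle\Delta(B-B')\rangle .$$

Now use $-\log(1-x)-x\le x^2$ for $|x|\le\frac12$. ∎

The next lemma creates correlation of order $\sqrt\tau$ at an information cost of order $\tau$, uniformly in the dimension. It uses Gaussian observations in the spirit of stochastic localization [14]. With $G$ an independent standard Gaussian vector, define

$$Q_\beta(X|U)=\mathbb E\operatorname{Cov}\big(X\mid U,\sqrt\beta X+G\big).$$

Comparison with the estimators $\mathbb EX$ and $X+G/\sqrt\beta$ gives $0\preceq Q_\beta\preceq\operatorname{Cov}X$ and $Q_\beta\preceq I/\beta$.

**Lemma 2.** *Let $X,X'$ be admissible, and let $U$ be a random vector jointly distributed with $X$. Let $\beta,\gamma>0$ and $0<\tau<1$. There is a coupling of $(X,U)$ with $X'$ in which $X'$ is independent of $U$,*

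$$I(X;X'|U)\le\tau d,\qquad\text{and}\qquad \frac{\mathbb E[X\cdot X']}{d}\ge\sqrt{\tau\beta\gamma}\,\big\langle Q_\beta(X|U)\,Q_\gamma(X')\big\rangle-\tau P .$$

*Proof.* Take copies $(X_0,U)$ and $X_0'$ and standard Gaussians $G_0,G$, all four independent. Put

$$O_0=\sqrt\beta X_0+\sqrt{1-\tau}\,G_0,\qquad O=O_0+\sqrt\tau\,G,\qquad O'=\sqrt\gamma X_0'+G .$$

Using fresh independent randomness, draw $X$ from the law of $X_0$ given $(U,O)$, and draw $X'$ from the law of $X_0'$ given $O'$. The marginals are correct, and $X'$ is independent of $U$. Given $G$, the variables $(X,U)$ and $X'$ are independent.

*Information.* The first posterior has the form

$$\pi_{u,o}(x)=\Pr(X_0=x\mid U=u)\exp\big(\sqrt\beta\,o\cdot x-\tfrac\beta2\|x\|^2-\psi_u(o)\big).$$

The function $\psi_u$ is convex, and its Hessian is $\beta$ times the posterior covariance. Since $G$ is independent of $(U,O_0)$,

$$\begin{aligned}I(X;X'|U)&\le I(X;G|U,O_0)\le\mathbb E\,D_{\rm KL}(\pi_{U,O}\|\pi_{U,O_0})\\&=\mathbb E\big[\sqrt\tau\,G\cdot\nabla\psi_U(O)\big]-\mathbb E\big[\psi_U(O)-\psi_U(O_0)\big].\end{aligned}$$

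The last expectation is nonnegative by Jensen's inequality. By Gaussian integration by parts, the first equals $\tau\beta\operatorname{tr}Q_\beta(X|U)\le\tau d$.

*Correlation.* Let $m(u,o)$ be the mean of $\pi_{u,o}$. Define

$$v(z)=\mathbb E\,m(U,\sqrt\beta X_0+z),\qquad w(z)=\mathbb E[X'|G=z].$$

Under the standard Gaussian measure, both have mean zero and squared $L^2$ norm at most $dP$. Write their Hermite expansions as $v=\sum_{k\ge1}v_k$ and $w=\sum_{k\ge1}w_k$. Integration by parts gives

$$v_1(z)=\sqrt\beta\,Q_\beta(X|U)z,\qquad w_1(z)=\sqrt\gamma\,Q_\gamma(X')z.$$

Mehler's formula gives $\mathbb E[X|G]=\sum_k\tau^{k/2}v_k(G)$. Therefore

$$\mathbb E[X\cdot X']=\sum_{k\ge1}\tau^{k/2}\,\mathbb E[v_k(G)\cdot w_k(G)].$$

The term $k=1$ is the claimed main term. By Cauchy–Schwarz, the remaining terms total at most $\tau dP$ in absolute value. ∎

We now rule out near-capacity codes with nearly white covariance. The argument makes no assumption about the codebooks, so it covers lattice codes in particular.

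**Lemma 3.** *There is $\kappa=\kappa(P)>0$ with the following property. Let $X_1,X_2,X_3$ be independent and admissible, with*

$$nr_1\le I(X_1;X_1+X_2+X_3+Z),\qquad nr_j\le I(X_j;X_j+Z)\quad(j=2,3).$$

*If $\varepsilon_1+\varepsilon_2+|A(X_1)|^2\le\kappa$, then $\varepsilon_1+\varepsilon_2+\varepsilon_3\ge\kappa$.*

*Proof.* The hypotheses imply those of Lemma 1. Hence $0\le\varepsilon_1+\varepsilon_2\le\kappa$ and $|A(X_1)|\le\sqrt\kappa$.

Since $(1+2P)^3>(1+3P)^2$, the number $\sigma=3R_*-\log(1+3P)$ is positive. For $\kappa<1$, set

$$\beta=\frac{\sigma}{4P},\qquad\gamma=\sqrt\kappa,\qquad\tau=\kappa .$$

Put $W=X_2+Z$, $S=X_3+W$ and $Y=X_1+S$. Let $Q=Q_\beta(X_3|S)$ and $Q'=Q_\gamma(X_1)$.

*Step 1: $Q$ and $Q'$ are nearly orthogonal.* Couple $(X_3,S)$ with $X_1$ by Lemma 2. In this coupling $X_1+S$ still has the law of $Y$, and $S-X_3$ has the law of $W$. Let $\tilde Y=X_1+S-X_3$. Then

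$$\mathcal H(\tilde Y)\ge\mathcal H(X_1+S\mid X_3)\ge\mathcal H(Y)-I(X_3;S)-I(X_3;X_1|S).$$

Since $I(X_3;S)=\mathcal H(S)-\mathcal H(W)$,

$$\mathcal H(\tilde Y)-\mathcal H(Z)\ge[\mathcal H(Y)-\mathcal H(S)]+[\mathcal H(W)-\mathcal H(Z)]-\tau d\ge n(r_1+r_2-2\tau).$$

Let $\rho=\mathbb E[X_1\cdot X_3]/d$ in the coupling. Since $X_1$ is independent of $S$, we have $\mathbb E\|\tilde Y\|^2\le d(1+2P-2\rho)$. The Gaussian entropy bound gives

$$r_1+r_2-2\tau\le\log(1+2P-2\rho)\le2R_*-2\lambda\rho .$$

Insert the lower bound on $\rho$ from Lemma 2 and use $2\lambda P\le1$:

$$\langle QQ'\rangle\le\frac{\kappa+3\tau}{2\lambda\sqrt{\tau\beta\gamma}}=\frac{2\kappa^{1/4}}{\lambda\sqrt\beta}.\tag{4}$$

From now on the inputs are independent again.

*Step 2: $Q$ is small.* Conditioning $Y_0$ on $\sqrt\gamma X_1+G$ lowers its entropy by at most $n\gamma P$. Thus (3) gives

$$r_1+r_2\le\gamma P+\log(1+P+\langle Q'\rangle)\le\gamma P+2R_*-\lambda(P-\langle Q'\rangle).$$

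Consequently the positive semidefinite matrix $\operatorname{Cov}X_1-Q'$ has normalized trace at most $(\kappa+\gamma P)/\lambda$. Also $\operatorname{Cov}X_1\succeq PI+A(X_1)$ and $0\preceq Q\preceq I/\beta$. Hence

$$P\langle Q\rangle\le\langle QQ'\rangle+\frac{\sqrt\kappa}{\beta}+\frac{\kappa+\gamma P}{\lambda\beta}.$$

By (4), the right side tends to zero with $\kappa$, uniformly in $n$ and the inputs. Choose $\kappa\le\sigma/2$ so small that $\langle Q\rangle\le\sigma/4$.

*Step 3: the three-user multiple-access bound nearly applies.* Let $O=\sqrt\beta X_3+G$, and let $Z'$ be fresh noise. The chain rule and the Gaussian entropy bound give

$$nr_3\le I(X_3;S,O,X_3+Z')\le I(X_3;S)+n\beta P+n\langle Q\rangle .$$

Moreover,

$$n(r_1+r_2)+I(X_3;S)\le\mathcal H(Y)-\mathcal H(Z)\le n\log(1+3P).$$

Therefore $r_1+r_2+r_3\le\log(1+3P)+\sigma/2\le3R_*-\kappa$. ∎

Under the information hypotheses of Lemma 3, we always have $\varepsilon_1+\varepsilon_2\ge0$ and $\varepsilon_3\ge-R_*$. With $\Lambda=1+R_*/\kappa$, the lemma therefore gives an inequality that can be averaged:

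$$\varepsilon_1+\varepsilon_2+\varepsilon_3+\Lambda\big(\varepsilon_1+\varepsilon_2+|A(X_1)|^2\big)\ge\kappa.\tag{5}$$

Put $\kappa_0=\kappa/(3+2\Lambda)$.

## 3. Proof of Theorem 1

### 3.1 A small-ball estimate

**Lemma 4.** *Consider a directed graph with $v$ vertices and $E\ge v-1$ edges. Put independent uniform phases $c_{ab}$ on its edges. The probability that some unit complex numbers $\omega_a$ satisfy*

$$\sum_{(a,b)}|\omega_a-c_{ab}\omega_b|^2\le\delta E$$

*is at most $20^E\delta^{(E-v+1)/2}$.*

*Proof.* We may assume $\delta\le1$ and $\omega_1=1$. Round each other $\omega_a$, within distance $\sqrt\delta$, to a fixed set of at most $5/\sqrt\delta$ points of the circle. The sum is then at most $9\delta E$.

For a uniform phase $c$, the bound $|1-e^{i\theta}|\ge2|\theta|/\pi$ on $[-\pi,\pi]$ gives $\mathbb E e^{-t|1-c|^2}\le\sqrt\pi/(4\sqrt t)$. Chernoff's bound with $t=1/(9\delta)$ shows that each fixed rounded choice succeeds with probability at most $(4\sqrt\delta)^E$. Take a union bound. ∎

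Call an array of phases $(c_{ij})_{i\ne j}$ *$\delta$-good* if

$$\sum_{i\ne j}|x_i+c_{ij}x_j|^2\ge\delta(K-1)\sum_i|x_i|^2\quad\text{for all }x\in\mathbb C^K.\tag{6}$$

For the all-ones array, the left side equals $2(K-2)\sum|x_i|^2+2|\sum x_i|^2$. That array is therefore $1$-good, because $K\ge3$.

For independent uniform phases,

$$\Pr(\text{the array is not }\delta\text{-good})\le(270\sqrt\delta)^M.\tag{7}$$

To see this, normalize a violating vector so that $\sum|x_i|^2=K$. Let $a\le1$ be the mean of the $|x_i|$. Then

$$2K^2(1-a^2)=\sum_{i,j}(|x_i|-|x_j|)^2\le\delta E,$$

so $\sum_i(|x_i|-1)^2=2K(1-a)\le\delta(K-1)$. Replace each $x_i$ by its phase $\omega_i$. The triangle inequality gives $\sum_{i\ne j}|\omega_i+c_{ij}\omega_j|^2\le9\delta E$. Lemma 4 now yields (7), since $E-K+1=M$ and $E\le3M/2$.

### 3.2 Converse

Rotate the received signals so that all direct gains equal $1$. The cross gains remain independent and uniform.

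Fix $h$ and a code. Regard the link $(i,j)$ as an orthogonal map $H_{ij}$ of $\mathbb R^d$. Define

$$r_i=\frac{I(X_i;Y_i)}n,\qquad A_i=A(X_i),\qquad \bar\varepsilon=\frac1K\sum_i\varepsilon_i,\qquad\alpha=\frac1K\sum_i|A_i|^2 .$$

Removing independent interferers can only increase mutual information. So the lemmas of Section 2 apply to $X_i$, $H_{ij}X_j$ and $H_{ik}X_k$. Averaging Lemma 1 over ordered pairs, and (5) over ordered triples, gives

$$2\bar\varepsilon\ge\frac{\lambda^2}{4E}\sum_{i\ne j}|A_i+H_{ij}A_jH_{ij}^{\mathsf T}|^2,\qquad\bar\varepsilon+\alpha\ge\kappa_0.\tag{8}$$

The complexification of $\mathbb R^d$ is an orthogonal sum of $2L$ subspaces of dimension $T$, which we call *modes*. On the two modes belonging to state $s$, the map $H_{ij}$ acts by $h_{ij}(s)$ and $\overline{h_{ij}(s)}$. Write $h_{ij}(a)$ for its scalar on mode $a$. The $(a,b)$ block of the matrix in (8) is

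$$A_i(a,b)+c^{ab}_{ij}A_j(a,b),\qquad c^{ab}_{ij}=h_{ij}(a)\overline{h_{ij}(b)}.$$

The array $c^{aa}$ is all ones. For $a\ne b$, the entries of $c^{ab}$ are independent and uniform.

Let $\eta=\min\{1,\kappa_0/(4P^2)\}$ and $\delta=(\eta/270)^2L^{-2/M}$. Call a mode $a$ *bad* if some $c^{ab}$ is not $\delta$-good. Let $\varphi(h)$ be the fraction of bad modes. By (7),

$$\mathbb E\varphi\le2L(270\sqrt\delta)^M\le2\eta .$$

Apply (6) to every matrix entry whose row belongs to a mode that is not bad. Every row of $A_i$ has norm at most $P$, so the omitted rows contribute at most $P^2\varphi$ to $|A_i|^2$. Thus (8) gives

$$2\bar\varepsilon\ge\frac{\lambda^2\delta}4(\alpha-P^2\varphi)\ge\frac{\lambda^2\delta}4(\kappa_0-\bar\varepsilon-P^2\varphi).$$

Since $\bar\varepsilon\ge0$,

$$\bar\varepsilon\ge\frac{\lambda^2\delta}{12}\big(\kappa_0-P^2\varphi(h)\big).$$

The right side does not depend on $T$ or on the code. Its expectation is at least $\lambda^2\delta\kappa_0/24=c(P)L^{-2/M}$. Fano's inequality now gives both converses in Theorem 1.

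### 3.3 Achievability

We use ergodic alignment [2], with beamforming as in [6] and an order-optimal causal pairing.

Let $m=\lfloor L/2\rfloor$. Rotate transmitters and receivers in each state so that all direct gains are $1$. Use the remaining freedom to make $h_{1j}(s)$, for $j\ne1$, equal to $1$ when $s\le m$ and to $-1$ when $m<s\le2m$. The other $M$ gains remain independent and uniform. Let $z_s$ be the vector of these gains for $s\le m$, and its negative for $s>m$.

Suppose states $s\le m<t$ are paired. Each transmitter repeats its symbol, and each receiver adds its two observations. The desired gain is $2$, the noise variance is $2$, and the interference power is at most $P\|z_s-z_t\|^2$. With Gaussian inputs, each user obtains mutual information at least

$$\log\Big(1+\frac{4P}{2+P\|z_s-z_t\|^2}\Big)\ge2R_*-\frac P2\|z_s-z_t\|^2 .\tag{9}$$

Pair the states online, using the allocation idea of Holden, Peres and Zhai [15]. Suppose $r$ first-half points remain unmatched, with empirical measure $\nu_r$. Match the next point to its image under an optimal transport map from the uniform measure $\nu$ to $\nu_r$.

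Given the past, the chosen partner is uniform among the remaining points. The removal order is therefore independent of the first-half points, so each $\nu_r$ is the empirical measure of $r$ independent uniform points. The conditional expected squared distance at this step is at most $W_2^2(\nu,\nu_r)$.

By (F1), the expected total squared distance is $O_K(L^{1-2/M})$. Sum (9) over the pairs and let $T\to\infty$. This proves part (a).

For part (b), moving one point changes $W_2^2(\nu,\nu_r)$ by $O_K(1/r)$. McDiarmid's inequality shows that, with probability $1-O(n^{-2})$,

$$W_2^2(\nu,\nu_r)=O_K\big(r^{-2/M}+\sqrt{(\log n)/r}\big)\quad\text{for all }r.$$

The matching costs are bounded. By Azuma's inequality, their total is $O_K(n^{1-2/M}+\sqrt{n\log n})$ with probability $1-O(n^{-2})$.

Use independent Gaussian codebooks of length $m$ and variance $P(1-1/n)$. Given $h$, each user's information density is a sum of $m$ independent, uniformly subexponential variables. It is within $O(\sqrt{n\log n})$ of its mean with probability $1-O(n^{-2})$. Threshold decoding therefore has ensemble error $O_K(n^{-2})$ at rate

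$$R_*-O_{K,P}\big(n^{-2/M}+\sqrt{(\log n)/n}\big).$$

The codebooks have exponentially many words, so they meet the average power constraint with probability tending to one. For large $n$, some deterministic choice meets that constraint and has error at most $1/n$. When $K\ge4$ we have $2/M<\frac12$, so the first loss term dominates. ∎

## 4. Proof of Theorem 2

Keep the real normalization and rotate the direct gains to $1$. Let $f(S)=I(S;S+Z)/n$. We need a continuity bound, similar in purpose to those of [16]:

$$\mathbb E\|S-S'\|^2\le d\eta^2\quad\Longrightarrow\quad|f(S)-f(S')|\le3\eta.\tag{10}$$

To prove it, split $Z=Z_1+Z_2$ with variances $1/(1+\eta)$ and $\eta/(1+\eta)$. Data processing gives

$$nf(S')\le I(S;S+Z_1)+I(S'-S;S'-S+Z_2).$$

The first term is at most $nf(S)+n\log(1+\eta)$, because $\mathcal H(S+Z_1)\le\mathcal H(S+Z)$. The second is at most $n\log(1+\eta+\eta^2)$. Symmetry gives (10).

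**Part (a).** Let $\zeta=\lambda^2\kappa_0/20$ and $\eta=\zeta/(9\sqrt P)$. Let $\mathcal B$ be the set of cross links with $|g_{ij}-1|\le\eta$. Each link belongs to $\mathcal B$ independently, with some probability $q>0$. With probability tending to one, all in-degrees and out-degrees in $\mathcal B$ are $(1+o(1))qK$.

Let $H_{ij}$ denote the phase part of a link. By (10), replacing one or two magnitudes in $\mathcal B$ by $1$ changes the relevant mutual information by at most $n\zeta$. Hence Lemma 1 and (5) apply along $\mathcal B$ with $r_i=I(X_i;Y_i)/n-\zeta$.

All $\varepsilon_i$ and $|A_i|$ are bounded in terms of $P$. Average over links of $\mathcal B$, and over pairs of such links with a common receiver. Near-regularity gives, uniformly over codes,

$$2\bar\varepsilon+o(1)\ge\frac{\lambda^2}{4|\mathcal B|}\sum_{(i,j)\in\mathcal B}|A_i+H_{ij}A_jH_{ij}^{\mathsf T}|^2,\qquad\bar\varepsilon+\alpha\ge\kappa_0-o(1).$$

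For modes $a,b$, consider the matrix with zero diagonal and off-diagonal entries

$$\mathbf 1_{(i,j)\in\mathcal B}\,c^{ab}_{ij}-q\mathbf 1_{a=b}.$$

Its entries are independent, centered and bounded by $1$. If $L\le e^{c'K^2}$ with $c'$ small enough, (F2) shows that all $4L^2$ such matrices have norm at most $qK/2$, with probability tending to one. Expanding squares then gives

$$\sum_{(i,j)\in\mathcal B}|x_i+c^{ab}_{ij}x_j|^2\ge(1-o(1))\,qK\sum_i|x_i|^2$$

for all $a,b$ and $x$. Applying this entrywise yields $2\bar\varepsilon\ge\lambda^2\alpha/4-o(1)$. Hence $\bar\varepsilon\ge\lambda^2\kappa_0/9-o(1)$. Removing the shift by $\zeta$ leaves a gap of at least $\zeta$ for large $K$.

**Part (b).** Let $\ell=\lfloor\log K/(4L\log\log K)\rfloor$ and $\eta=\ell^{-3/2}$. Join users $i<j$ if $|h_{ij}(s)-1|\le\eta$ for every $s$. Edges are independent and have probability $p\ge(\eta/\pi)^L$. Thus $p^\ell\ge K^{-1/2}$ for large $K$.

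In a clique whose users are relabeled $1,\dots,\ell$ in increasing order, (10) gives

$$\frac{I(X_i;Y_i)}n\le f\Big(\sum_{j=i}^{\ell}X_j\Big)-f\Big(\sum_{j=i+1}^{\ell}X_j\Big)+6\eta\sqrt{\ell P}.$$

The sum telescopes. So the clique's sum rate is at most $\log(1+\ell P)+6\sqrt P$.

We now cover most users by cliques; [10] used a similar partition for achievability. Form $\ell$ blocks of $\lfloor K/\ell\rfloor$ users. Greedily build disjoint cliques, taking one unused user from each block in order, while at least $K/\ell^2$ users remain in each block.

Each extension examines only previously unexamined edges. It fails with probability at most $\exp(-\sqrt K/\ell^2)$. Thus, with probability $1-o(1/K)$, the cliques cover all but $O(K/\ell)$ users. Every user has rate at most $\log(1+P)$. Hence $\bar C_L=O((\log\ell)/\ell)$. ∎

## 5. Proof of Theorem 3

The converse transfers a scheme from a generic channel to a channel of our choice, and then applies a spectral bound. For an $n\times n$ matrix $p$, let $p(s,t)$ denote its $T\times T$ blocks.

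### 5.1 Transfer and balancing

**Lemma 5.** *Almost surely, the following holds for every scheme on $h$, with dimensions $d_i=\dim V_i$. For every complex array of cross gains $g_{ij}(s)$, with associated matrices $G_{ij}$, there are orthogonal projections $p_i,q_i$ on $\mathbb C^n$ of rank $d_i$ such that*

$$p_iG_{ij}q_j=0\quad(i\ne j),\qquad\sum_ip_i(s,s)=\sum_iq_i(s,s)\quad\text{for all }s.\tag{11}$$

*Proof.* Almost surely all gains are nonzero. A scheme then gives $n\times d_i$ matrices $U_i,V_i$ with

$$U_i^*H_{ij}V_j=0\quad(i\ne j),\qquad\det(U_i^*H_{ii}V_i)\ne0.$$

For fixed $(T,d_1,\dots,d_K)$, these are polynomial conditions on $h$ and the entries of $U_i^*$ and $V_i$. By (F4), the complex channels admitting a solution form either a dense set or a subset of a proper algebraic set.

A proper algebraic set is null in both the real and the complex channel space. There are only countably many parameter choices. So almost surely every choice feasible for $h$ is feasible on a dense set of complex channels.

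Fix a channel in that dense set, and a solution. We balance it by Kempf–Ness norm minimization [17]. An invertible block-diagonal matrix $B$ commutes with every $H_{ij}$, so $(B^{-*}U_i,BV_i)$ is again a solution. Define

$$F(B)=\sum_i\Big[\log\det(V_i^*B^*BV_i)+\log\det(U_i^*B^{-1}B^{-*}U_i)\Big].$$

The nonzero determinants $\det(U_i^*H_{ii}V_i)$ are unchanged by $B$. Also, for any $n\times d_i$ matrices $U,V$,

$$|\det(U^*H_{ii}V)|^2\le\|H_{ii}\|^{2d_i}\det(U^*U)\det(V^*V).$$

Hence $F$ is bounded below.

Let $p_i,q_i$ project onto the ranges of $B^{-*}U_i$ and $BV_i$. Let $\Gamma$ be the block-diagonal part of $\sum_i(q_i-p_i)$. For Hermitian block-diagonal $X$, the function $t\mapsto F(e^{tX/2}B)$ has derivative $\operatorname{tr}(X\Gamma)$ at zero. Its second derivative is a sum of $2K$ terms of the form $\operatorname{tr}(qX^2)-\operatorname{tr}(qXqX)$, with $q$ an orthogonal projection. It is therefore at most $2K\|X\|_F^2$.

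Taking $X=-\Gamma$ and $t=1/(2K)$ lowers $F$ by at least $\|\Gamma\|_F^2/(4K)$. So $\Gamma\to0$ along any minimizing sequence.

Projections of fixed rank form a compact set. Passing to a limit proves (11) on the dense set of channels. A second limit proves it for every $g$. ∎

### 5.2 A spectral bound

The next bound is analogous to Hoffman's ratio bound for independent sets. Let $J$ be the all-ones $K\times K$ matrix, and let $\circ$ denote the entrywise product.

**Lemma 6.** *Let $g(1),\dots,g(L)$ be $K\times K$ complex matrices with zero diagonal. Suppose each $x(s)=g(s)\circ\overline{g(s)}$ is doubly stochastic, and*

$$\|x(s)-J/K\|\le\rho,\qquad\|g(s)\circ\overline{g(t)}\|\le\rho\quad(s\ne t).$$

*Then almost surely $D\le K\rho/(1+\rho)$.*

*Proof.* Take the projections from Lemma 5 and put $d_\Sigma=\sum_i d_i$. Let $B$ be the common block-diagonal part of $\frac1K\sum p_i$ and $\frac1K\sum q_i$. Set $p_i'=p_i-B$, $q_i'=q_i-B$, and $b=K\|B\|_F^2$. Then

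$$\sum_i\|p_i'\|_F^2=\sum_i\|q_i'\|_F^2=d_\Sigma-b,\qquad b\ge\frac{K(\operatorname{tr}B)^2}{n}=\frac{d_\Sigma^2}{Kn}.$$

By (11),

$$0=\sum_{i\ne j}\|p_iG_{ij}q_j\|_F^2=\sum_{s,t}\sum_{i,j}g_{ij}(s)\overline{g_{ij}(t)}\,\operatorname{tr}\big(p_i(s,t)^*q_j(s,t)\big).$$

Each $x(s)$ is doubly stochastic, and $\sum_ip_i'(s,s)=\sum_iq_i'(s,s)=0$. The right side therefore equals

$$b+\sum_{s,t}\sum_{i,j}\Big(g_{ij}(s)\overline{g_{ij}(t)}-\frac{\mathbf 1_{s=t}}K\Big)\operatorname{tr}\big(p_i'(s,t)^*q_j'(s,t)\big).$$

The norm hypotheses and Cauchy–Schwarz give $b\le\rho(d_\Sigma-b)$. Combine this with the lower bound on $b$. ∎

For the upper bound in (2), take independent uniform off-diagonal phases, divided by $\sqrt{K-1}$. Then $\|x(s)-J/K\|=1/(K-1)$. By (F2) and a union bound, some choice satisfies Lemma 6 with $\rho=C(\sqrt K+\sqrt{\log L})/(K-1)$. This proves that bound.

### 5.3 Packing the test channels

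For the upper bound in (1), it suffices to satisfy Lemma 6 with $\rho=1-\eta$, where $\eta=L^{-1/N}/C_0$ and $C_0\ge4$ is absolute. Indeed, this gives $D\le\frac K2(1-\eta/2)$.

Consider the arrays $y\in[\frac12,\frac32]^E$, indexed by $i\ne j$, whose row and column sums all equal $K-1$. The bipartite graph of cross links is connected. So these arrays form a central section of a unit cube, of dimension $E-(2K-1)=N$.

Choose $y$ uniformly from this section. Independently choose uniform phases $\theta_{ij}$, and put

$$g_{ij}=\theta_{ij}\sqrt{y_{ij}/(K-1)}.$$

The matrix $x=g\circ\bar g$ is the average of $(J-I)/(K-1)$ and a doubly stochastic matrix. Hence $\|x-J/K\|\le\frac34$.

Fix another matrix $g'$ of this form, with parameters $y',\theta'$. We claim that

$$\Pr\big(\|g\circ\overline{g'}\|\ge1-\eta\big)\le(C_0\eta)^N\tag{12}$$

for every $\eta>0$, if $C_0$ is a sufficiently large absolute constant.

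On this event there are $u,v\in\mathbb C^K$ with $\|u\|^2=\|v\|^2=K$ and

$$\operatorname{Re}\sum_{i,j}u_ig_{ij}\overline{v_jg'_{ij}}\ge(1-\eta)K.$$

Double stochasticity gives $\sum_{i,j}|u_ig_{ij}-v_jg'_{ij}|^2\le2\eta K$.

Let $a,b$ be the means of the $|u_i|$ and of the $|v_j|$. Use $|g_{ij}g'_{ij}|\le(x_{ij}+x'_{ij})/2$ and the bound $\frac34$ above:

$$1-\eta\le ab+\tfrac34\sqrt{(1-a^2)(1-b^2)}\le1-\tfrac18\big[(1-a^2)+(1-b^2)\big].$$

It follows that $\sum_i(|u_i|-1)^2+\sum_j(|v_j|-1)^2\le16\eta K$. Replace $u_i,v_j$ by their phases $\hat u_i,\hat v_j$. The triangle inequality gives

$$\sum_{i\ne j}\Big|\hat u_i\theta_{ij}\sqrt{y_{ij}}-\hat v_j\theta'_{ij}\sqrt{y'_{ij}}\Big|^2\le50\eta E.$$

All entries of $y,y'$ lie in $[\frac12,\frac32]$. So this implies both

$$\|y-y'\|^2\le300\eta E\qquad\text{and}\qquad\min_{\hat u,\hat v}\sum_{i\ne j}|\hat u_i\theta_{ij}-\hat v_j\theta'_{ij}|^2\le100\eta E.$$

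These two events are independent. By (F3) and the volume of an $N$-dimensional ball, the first has probability at most $(600\pi e\,\eta E/N)^{N/2}$. By Lemma 4 with $2K$ vertices, the second has probability at most $20^E(100\eta)^{N/2}$. Since $E\le6N$, (12) follows.

For $\eta=L^{-1/N}/C_0$, the probability in (12) is at most $1/L$. We can therefore choose $L$ matrices one at a time, each avoiding this event with all earlier ones. Since $1-\eta\ge\frac34$, Lemma 6 applies. This proves the upper bound in (1).

### 5.4 Achievability

We use the Cadambe–Jafar scheme with monomials of bounded total degree. Take $T=1$. The lower bounds are trivial for $L=1$, so assume $L\ge2$.

Rescale transmitters and receivers in each state so that the cross gains on a spanning tree equal $1$. The remaining $N$ cross gains and the direct gains still have a joint density. Let $S_m$ be the set of monomials of degree at most $m$ in those $N$ cross gains, with $S_{-1}=\varnothing$. Choose the largest $m$ with $|S_m|=\binom{m+N}N\le L/2$.

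Evaluate monomials at the $L$ states, and let every user transmit in the span of $S_{m-1}$. All interference lies in the span of $S_m$. The monomials in $h_{ii}S_{m-1}\cup S_m$ are distinct and number at most $L$. Their evaluation vectors are therefore almost surely independent, so this is a scheme.

By maximality, $L/2<|S_{m+1}|\le(e(m+N+1)/N)^N$. Hence

$$|S_{m-1}|=|S_{m+1}|\frac{m(m+1)}{(m+N)(m+N+1)}\ge\frac L2\Big(1-\frac{3N}{m+N+1}\Big)\ge\frac L2\big(1-17L^{-1/N}\big).$$

This proves the lower bound in (1).

For (2), activate only $k=\min\{K,\lfloor\sqrt{\log L/\log34}\rfloor\}$ users. If $k\ge3$, the bound just proved gives $D\ge k/4$. Otherwise use $D\ge1$. ∎

## 6. What remains open

For arbitrary codes, the exponential delay bound is proved only within a fixed distance of capacity. At every positive per-user rate, Theorem 2(b) shows that the number of states must be unbounded, but not that it must be exponential. The achievability constant in Theorem 1 depends on $K$, and its optimal growth is not determined here. For vector-space schemes, Theorem 3 determines the order of $D$ whenever $L\ge2^K$; I do not know whether the term $\sqrt K$ in (2) can be removed.
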